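\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\nabla}
\newcommand{\bdry}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}

\title{A short proof of the Wiener type condition\\
for boundary regularity of quasiminimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We give a short proof of J.~Bj\"orn's Wiener type condition for boundary
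regularity of quasiminimizers, with the same explicit exponent.
It rests on one family of test functions and on the classical interior weak
Harnack inequality. A small modification of the proof removes the loss of
$\eps$ in the exponent.}

\section{Introduction}

Let $1<p<\infty$ and let $\Om\subset\R^n$ be bounded and open.
A solution $u$ of the Dirichlet problem for $p$-harmonic functions in $\Om$,
with continuous data $f$, may fail to satisfy
\begin{equation} \label{eq-limit}
\lim_{\Om\ni x\to x_0}u(x)=f(x_0)
\end{equation}
at some points $x_0\in\bdry\Om$. Whether this can happen at a given point
is decided by the relative capacities
\begin{equation} \label{eq-gamma}
\ga_j=\frac{\capp(B_{j+1}\setm\Om,B_j)}{2^{-j(n-p)}},
\quad\text{where } B_j=B(x_0,2^{-j}).
\end{equation}
Namely, \eqref{eq-limit} holds for all such $f$ exactly when
$\sum_j\ga_j^{1/(p-1)}=\infty$.
This is due to Wiener~\cite{Wiener} for $p=2$, and to Maz'ya~\cite{Mazya}
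(sufficiency) and Kilpel\"ainen--Mal\'y~\cite{KM} (necessity) for general $p$.

The same question can be asked about the \emph{$Q$-quasiminimizers} of
Giaquinta--Giusti~\cite{GG}, for which the equation is replaced by the inequality
\begin{equation} \label{eq-qmin}
\int_{\phi\ne0}|\grad u|^p\,dx\le Q\int_{\phi\ne0}|\grad(u+\phi)|^p\,dx,
\quad \phi\in\Wp_0(\Om).
\end{equation}
The first Wiener type conditions for them, by Ziemer~\cite{Ziemer} and
J.~Bj\"orn~\cite{Bj02}, involve exponentially small functions of the capacities.
DiBenedetto--Gianazza~\cite{DG} showed that some power of $\ga_j$, depending on
$n$, $p$ and $Q$, can be used instead. An explicit power, independent of $n$, was
found by J.~Bj\"orn~\cite[Theorem~1.1]{Bj16}. Her result reads as follows.

\begin{thm} \label{thm-main}
Let $x_0\in\bdry\Om$ and $Q>1$, and define $\al>1$ by
\begin{equation} \label{eq-alpha}
Q=\frac{\al^p}{1+p(\al-1)}.
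\end{equation}
If
\begin{equation} \label{eq-wiener}
\sum_{j=0}^\infty \ga_j^{\,\al/(p-1)+\eps}=\infty
\end{equation}
for some $\eps>0$, then $x_0$ is regular for $Q$-quasiminimizers.
\end{thm}

The proof in~\cite{Bj16} starts from Martio's estimate~\cite{Martio} for
quasiminimizing potentials, whose exponent comes from the one-dimensional theory
of Martio--Sbordone~\cite{MS}. This estimate is iterated by solving a sequence of
obstacle problems, and the exponent is then identified through a duality between
power-type quasiminimizers.

In this paper we prove Theorem~\ref{thm-main} without any of these tools.
We test \eqref{eq-qmin} with $u+\phi=u\max\{1,g/t\}^s$, where $g\ge0$ has compact
support and $0<s<1$, and integrate over $t$. For positive bounded $u$ this gives
\begin{equation} \label{eq-key-intro}
\int|g\grad u|^p\,dx\le\frac{Q}{1-s}\int|g\grad u+su\grad g|^p\,dx .
\end{equation}
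When $g$ is a power of $u$ times a cut-off function, the triangle inequality
turns \eqref{eq-key-intro} into a Caccioppoli inequality, and the range of
powers so obtained is the one required by Theorem~\ref{thm-main}.
Apart from standard facts about Sobolev spaces, we only quote the classical
interior estimates of De~Giorgi type. The value of the exponent in the weak Harnack
inequality is irrelevant for us.

It is shown in~\cite{Bj16} that the exponent in the underlying capacitary estimate
cannot be smaller than $\al/(p-1)$ when $p<n$, but this value itself is left open.
Another choice of $g$ in \eqref{eq-key-intro} settles it.

\begin{thm} \label{thm-endpoint}
Theorem~\ref{thm-main} holds also for $\eps=0$.
\end{thm}

The general scheme of combining a Caccioppoli inequality with the weak Harnack
inequality is that of Gariepy--Ziemer~\cite{GZ} for equations. The closest
earlier argument is the one by DiBenedetto--Gianazza~\cite{DG}, who adapted this
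scheme to quasiminimizers and also integrated over a level parameter.
They first pass through an inequality of Tolksdorf~\cite{Tolksdorf} with an
unspecified constant, and their exponent is moreover limited by the one in the weak
Harnack inequality. Our contribution is \eqref{eq-key-intro}, which retains the exact
value of $Q$. The second limitation is removed by a standard interpolation.

Section~\ref{sect-prelim} contains the definitions and the quoted facts.
Theorem~\ref{thm-main} is proved in Section~\ref{sect-est}, and
Theorem~\ref{thm-endpoint} in Section~\ref{sect-endpoint}.

\section{Preliminaries}
\label{sect-prelim}

We fix $p>1$, $Q>1$ and $\al>1$ as in \eqref{eq-alpha}. For a ball $B=B(x_0,r)$
we write $\lambda B=B(x_0,\lambda r)$, and $\|\cdot\|_q$ is the norm in $L^q(B)$.
Infima of functions are essential infima. The positive constants $c$ and $C$
depend only on $n$, $p$, $Q$ and the exponent $\de$ introduced below.

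Sobolev functions are taken to be quasicontinuous, and functions in $\Wp_0$ are
extended by zero. The variational capacity $\capp$ is as in~\cite{HKM}; it is
monotone in its first argument.
We use the following two facts, see~\cite[Chapters~1 and~4]{HKM}.
\begin{enumerate}
\item[(a)] If $v\in\Wp(\Om)$ and $0\le v\le w\in\Wp_0(\Om)$, then $v\in\Wp_0(\Om)$.
\item[(b)] If $K\subset B$ is compact and $v\in\Wp_0(B)$ equals $1$ on $K$, then
$\capp(K,B)\le\|\grad v\|_p^p$.
\end{enumerate}

\begin{deff}
A function $u\in\Wp_{\rm loc}(\Om)$ satisfying \eqref{eq-qmin} is called a
\emph{$Q$-quasiminimizer} in $\Om$. If \eqref{eq-qmin} is only required for
$\phi\ge0$, we call $u$ a \emph{$Q$-quasisuperminimizer}.
\end{deff}

Both classes are preserved by dilations of $\R^n$ and by the maps $u\mapsto au+b$
with $a>0$. Quasiminimizers are continuous after a change on a null set~\cite{GG},
and we use this representative. The next theorem consists of De~Giorgi's local
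boundedness and the weak Harnack inequality, see
DiBenedetto--Trudinger~\cite{DT}.

\begin{thm} \label{thm-harnack}
Let $u$ be a $Q$-quasisuperminimizer in $2B$. Then $\inf_Bu>-\infty$.
If moreover $u\ge0$ in $2B$, then
\[
\biggl(\frac1{|B|}\int_Bu^\sigma\,dx\biggr)^{1/\sigma}\le C\inf_Bu,
\]
where $\sigma\in(0,1)$ and $C$ depend only on $n$, $p$ and $Q$.
\end{thm}

\begin{deff}
We call $x_0\in\bdry\Om$ \emph{regular for $Q$-quasiminimizers} if
\eqref{eq-limit} holds whenever $f\in C(\bdry\Om)\cap\Wp(\Om)$ and $u$ is a
$Q$-quasiminimizer in $\Om$ with $u-f\in\Wp_0(\Om)$.
\end{deff}

The continuity of $f$ (and of $-f$) will only be used in the following form.
For each $k<f(x_0)$ and each sufficiently small ball $B$ centred at $x_0$,
\begin{equation} \label{eq-data}
\chi(k-f)_+\in\Wp_0(\Om)\quad\text{for some } 0\le\chi\in C_0^\infty(2B)
\text{ with } \chi=1 \text{ in } B.
\end{equation}
This is trivial if $f(x)\to f(x_0)$ as $\Om\ni x\to x_0$. If the continuity
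refers instead to the restriction of $f\in\Wp(\R^n)$ to $\bdry\Om$, it follows
from \cite[Theorem~4.5]{HKM}.

We also need a simple extension across the boundary. It is a variant of the pasting
lemmas in A.~Bj\"orn--Martio~\cite{BM}, and we include the proof.

\begin{lem} \label{lem-extend}
Let $u$ be a $Q$-quasiminimizer in $\Om$ with $u-f\in\Wp_0(\Om)$, where
$f\in\Wp(\Om)$ satisfies \eqref{eq-data}. Put $v=\min\{u,k\}$ in $B\cap\Om$ and
$v=k$ in $B\setm\Om$. Then $v$ is a $Q$-quasisuperminimizer in $B$.
\end{lem}

\begin{proof}
The function $w=\chi(k-u)_+$ is at most $\chi(k-f)_++\chi|u-f|$, so
$w\in\Wp_0(\Om)$ by~(a). Hence $v=k-w\in\Wp(B)$.
Given $0\le\phi\in\Wp_0(B)$, let $\psi=\min\{\phi,w\}$, which belongs to
$\Wp_0(\Om)$ by~(a). On the set $\{\psi>0\}=\{\phi>0,\ w>0\}$ we have $u=v$ and
$u+\psi=\min\{v+\phi,k\}$. Since $\grad v=0$ a.e.\ where $w=0$,
\[
\int_{\phi>0}|\grad v|^p\,dx=\int_{\psi>0}|\grad u|^p\,dx
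\le Q\int_{\psi>0}|\grad(u+\psi)|^p\,dx
\le Q\int_{\phi>0}|\grad(v+\phi)|^p\,dx.\qedhere
\]
\end{proof}

\section{Capacitary estimates and boundary regularity}
\label{sect-est}

We use \eqref{eq-key-intro} with the value $s\in(0,1)$ for which $Q/(1-s)=\al^p$.
By \eqref{eq-alpha}, this is
\begin{equation} \label{eq-s}
s=\frac{p(\al-1)}{1+p(\al-1)}.
\end{equation}

\begin{lem} \label{lem-key}
Let $u\in\Wp(B)$ be a positive bounded $Q$-quasisuperminimizer in $B$, and let
$g\in\Wp(B)$ be nonnegative and bounded, with compact support in $B$. Then
\begin{equation} \label{eq-key}
\|g\grad u\|_p\le\al\|g\grad u+su\grad g\|_p .
\end{equation}
\end{lem}

\begin{proof}
For $t>0$ let $v=u\max\{1,g/t\}^s$. Then $v-u\in\Wp_0(B)$ is nonnegative, and it is
positive exactly where $g>t$. On this set $v=u(g/t)^s$, and so
\[
\int_{g>t}|\grad u|^p\,dx\le Q\int_{g>t}|\grad v|^p\,dx
=Q\int_{g>t}\Bigl(\frac gt\Bigr)^{sp}
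\Bigl|\grad u+su\frac{\grad g}{g}\Bigr|^p\,dx.
\]
Multiply by $pt^{p-1}$ and integrate over $t\in(0,\infty)$. Since
\[
\int_0^gpt^{p-1}\,dt=g^p\quad\text{and}\quad
\int_0^g\Bigl(\frac gt\Bigr)^{sp}pt^{p-1}\,dt=\frac{g^p}{1-s},
\]
Tonelli's theorem gives \eqref{eq-key-intro}, which is \eqref{eq-key}.
\end{proof}

The following estimate takes the place of Martio's potential estimate
in~\cite{Bj16}. It holds for general quasisuperminimizers, which is why no obstacle
problems will be needed.

\begin{thm} \label{thm-cap}
Let $0<\de<(p-1)/\al$ and $B=B(x_0,r)$. Let $u$ be a $Q$-quasisuperminimizer in $2B$
such that $0\le u\le1$ and $u=1$ on a compact set $K\subset\frac12\overline B$. Then
\begin{equation} \label{eq-cap}
\inf_Bu\ge c\biggl(\frac{\capp(K,B)}{r^{n-p}}\biggr)^{1/\de}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $r=1$. We may also assume that $\inf_Bu>0$, by considering
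$(u+t)/(1+t)$ and letting $t\to0$. Multiply $u$ by $M=1/\inf_Bu$, so that from now on
\[
\inf_Bu=1,\qquad u\le M,\qquad u=M\text{ on }K.
\]
We have to show that $M^\de\capp(K,B)\le C$.

Put $q=p(n+1)/n$, so that $\Wp_0(B)\subset L^q(B)$ and $1/p=1/q+1/(nq)$, and let
$\tau=\sigma/(2nq)<\frac12$. For $0\le h\in\Wp_0(B)$, H\"older's inequality,
Theorem~\ref{thm-harnack} and Sobolev's inequality give
\begin{equation} \label{eq-interp}
\|h^{1-\tau}u^{2\tau}\|_p\le\|h^{1-\tau}\|_q\,\|u^{2\tau}\|_{nq}
\le C\|h\|_q^{1-\tau}\le C\|\grad h\|_p^{1-\tau}.
\end{equation}
Fix $0\le\zeta\in C_0^\infty(B)$ with $\zeta=1$ on $\frac12\overline B$, and let
$\eta=\zeta^{1/\tau}$. Then $|\grad\eta|\le C\eta^{1-\tau}$.

Now let $w=u^{\de/p}$ and $g=\eta u^{\de/p-1}$. By \eqref{eq-s},
\begin{equation} \label{eq-lambda}
\al(g\grad u+su\grad g)=\lambda g\grad u+\al sw\grad\eta,
\end{equation}
where
\[
\lambda=\al\Bigl(1-s+\frac{s\de}{p}\Bigr)
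=\frac{\al+\al\de(\al-1)}{\al+(p-1)(\al-1)}.
\]
The assumption $\al\de<p-1$ means precisely that $\lambda<1$.
Lemma~\ref{lem-key} and the triangle inequality therefore yield
$(1-\lambda)\|g\grad u\|_p\le\al\|w\grad\eta\|_p$.
As $\eta\grad w=(\de/p)g\grad u$ and $w\le u\le u^2$, it follows from this and
\eqref{eq-interp} that
\[
\|\grad(\eta w)\|_p\le C\|w\grad\eta\|_p
\le C\|(\eta w)^{1-\tau}u^{2\tau}\|_p\le C\|\grad(\eta w)\|_p^{1-\tau}.
\]
These norms are finite, so $\|\grad(\eta w)\|_p\le C$. Finally,
$\eta w=M^{\de/p}$ on $K$, and (b) shows that $M^\de\capp(K,B)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Define $\de$ by $1/\de=\al/(p-1)+\eps$. Let $f\in C(\bdry\Om)\cap\Wp(\Om)$ and let
$u$ be a $Q$-quasiminimizer with $u-f\in\Wp_0(\Om)$. Fix $k<f(x_0)$, choose $i\ge1$ so
that \eqref{eq-data} holds with $B=B_{i-1}$, and let $v$ be given by
Lemma~\ref{lem-extend}. The numbers $m_j=\inf_{B_j}v$, $j\ge i$, form a
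nondecreasing sequence. They are at most $k$, and are finite by
Theorem~\ref{thm-harnack}.

Let $j>i$. If $m_{j-1}<k$, we apply Theorem~\ref{thm-cap} to
$(v-m_{j-1})/(k-m_{j-1})$, with $B=B_j$ and $K=\overline B_{j+1}\setm\Om$, and obtain
\[
m_j-m_{j-1}\ge c\ga_j^{1/\de}(k-m_{j-1}).
\]
This is also true if $m_{j-1}=k$. Thus
$k-m_j\le(k-m_{j-1})\exp(-c\ga_j^{1/\de})$, and consequently
\[
k-m_l\le(k-m_i)\exp\biggl(-c\sum_{j=i+1}^l\ga_j^{1/\de}\biggr)\to0,
\quad\text{as }l\to\infty,
\]
by \eqref{eq-wiener}. Since $u\ge m_l$ in $B_l\cap\Om$ and $k<f(x_0)$ was arbitrary,
we get $\liminf_{\Om\ni x\to x_0}u(x)\ge f(x_0)$. The corresponding inequality for
$-u$ and $-f$ then gives \eqref{eq-limit}.
\end{proof}

\begin{remark}
For $Q=1$, both sides of \eqref{eq-key-intro} agree at $s=0$, and comparing their
derivatives there gives
$\int|\grad u|^{p-2}\grad u\cdot\grad(ug^p)\,dx\ge0$.
So Lemma~\ref{lem-key} is a substitute for testing the $p$-Laplace equation
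with $ug^p$.
\end{remark}

\section{Removing $\eps$ from the exponent}
\label{sect-endpoint}

For $\de=(p-1)/\al$ we have $\lambda=1$ in \eqref{eq-lambda}, and the absorption
fails. We restore it by multiplying $g$ by a bounded decreasing function of $u$.

\begin{thm} \label{thm-cap-end}
Theorem~\ref{thm-cap} holds also for $\de=(p-1)/\al$.
\end{thm}

\begin{proof}
Normalize $u$ and choose $\tau$ and $\eta$ as in the proof of
Theorem~\ref{thm-cap}, so that $1\le u\le M$ in $B$ and \eqref{eq-interp} holds. Let
\[
\psi=\exp\biggl(\frac{u^{-\tau}-(u/M)^\tau}{\al}\biggr),\qquad
\theta=s\tau\bigl(u^{-\tau}+(u/M)^\tau\bigr),\qquad
g=\eta u^{\de/p-1}\psi .
\]
Then $1/e\le\psi\le e$, $0<\theta<1$ and $\al su\grad\psi=-\theta\psi\grad u$.
Since $\lambda=1$, the identity \eqref{eq-lambda} is replaced by
\[
\al(g\grad u+su\grad g)=(1-\theta)g\grad u+\al su^{\de/p}\psi\grad\eta .
\]
By convexity, $|(1-\theta)a+b|^p\le(1-\theta)|a|^p+\theta^{1-p}|b|^p$ for
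$a,b\in\R^n$. Hence Lemma~\ref{lem-key} and the bound
$\theta^{1-p}\le Cu^{p\tau}$ give
\[
\int_B\theta|g\grad u|^p\,dx\le CI,\quad\text{where }
I=\int_Bu^{\de+p\tau}|\grad\eta|^p\,dx<\infty .
\]
Corresponding to the two terms in $\theta$, put
\[
w_1=u^{(\de-\tau)/p}\quad\text{and}\quad w_2=M^{-\tau/p}u^{(\de+\tau)/p}.
\]
Both functions satisfy $|\eta\grad w_i|^p\le C\theta|g\grad u|^p$ and
$w_i^p\le u^\de$. Therefore
\begin{equation} \label{eq-wi}
\|\grad(\eta w_i)\|_p^p\le CI,\quad i=1,2.
\end{equation}

We use $w_1$ to bound $I$. As $\de<p-1$, we have
$\de-(1-\tau)(\de-\tau)=\tau(1+\de-\tau)\le p\tau$, and thus
\[
u^{\de/p+\tau}|\grad\eta|\le C(\eta w_1)^{1-\tau}u^{2\tau}.
\]
Now \eqref{eq-interp} and \eqref{eq-wi} imply that $I\le CI^{1-\tau}$,
i.e.\ $I\le C$. Since $\eta w_2=M^{\de/p}$ on $K$, we conclude from (b) and
\eqref{eq-wi} that $M^\de\capp(K,B)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-endpoint}]
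Use Theorem~\ref{thm-cap-end} instead of Theorem~\ref{thm-cap} in the proof of
Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}
For $1<p<n$, no larger $\de$ is possible in \eqref{eq-cap}, as is seen from the
example in \cite[Section~5]{Bj16}. Let $\beta=\al(n-p)/(p-1)$. By
\cite[Theorem~5.1]{BB} and scaling, $|x|^{-\beta}$ is a $Q$-quasiminimizer in
$B(0,5)\setm\{0\}$. For $0<\rho<\frac12$, Lemma~\ref{lem-extend} with
$\Om=B(0,4)\setm\overline B(0,\rho)$ and $k=1$ then shows that
$u=\min\{(\rho/|x|)^\beta,1\}$ is a $Q$-quasisuperminimizer in $B(0,2)$.
For $B=B(0,1)$ and $K=\overline B(0,\rho)$ we have $\inf_Bu=\rho^\beta$, while
$\capp(K,B)$ is comparable to $\rho^{n-p}$. Letting $\rho\to0$ in \eqref{eq-cap}
forces $\de\le(p-1)/\al$. This concerns the estimate \eqref{eq-cap} only; we do not
claim that \eqref{eq-wiener} with $\eps=0$ is necessary for regularity.
\end{remark}

\end{document}
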